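\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true]{hyperref}

\newcommand{\R}{\mathbb{R}}
\newcommand{\rc}{\check\rho}
\newcommand{\rh}{\hat\rho}
\newcommand{\Var}{\mathrm{Var}^-}
\DeclareMathOperator{\sgn}{sgn}
\renewcommand{\geq}{\geqslant}
\renewcommand{\leq}{\leqslant}

\newtheorem{theorem}{Theorem}
\newtheorem{definition}{Definition}
\newtheorem{lemma}{Lemma}
\theoremstyle{definition}
\newtheorem{remark}{Remark}

\title{A short proof of stability for scalar conservation laws\\ with moving flux constraints}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
In the traffic model of Delle Monache and Goatin, a slow vehicle limits the flux of a scalar conservation law at its own position and adapts its speed to the density ahead. Liard and Piccoli proved that solutions depend in a Lipschitz way on initial data of bounded variation. We give a short proof which works on exact solutions and needs no wave-front tracking, tangent vectors or interaction estimates. The main observation is that, along the slow vehicle, the cumulative count of cars agrees with that of an unconstrained conservation law with truncated flux. The resulting Lipschitz constant depends only on the maximal speed of the slow vehicle.
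\end{abstract}

\section{Introduction and main results}
\subsection{Presentation of the problem}
The Lighthill--Whitham--Richards model \cite{LW55,Ric56} describes road traffic by a conservation law for the density of cars. A bus, a truck or an autonomous vehicle which is slower than the other cars acts on them as a moving bottleneck, and is itself slowed down when it meets a jam. Using such vehicles to regulate traffic \cite{GGLP} calls for a stability theory of the resulting ODE-PDE systems.

Several systems of this kind have been studied. In \cite{LMP11} the flux is reduced smoothly near the vehicle. In \cite{DP14} it is subject to a point constraint of the type introduced in \cite{CG07}, and solutions are constructed by wave-front tracking; see also \cite{LP21}. Stability is proved in \cite{DP17} for a prescribed trajectory, and in \cite{Syl21} for a vehicle reacting to an average of the density. For a vehicle which does not affect the traffic, H\"older estimates are given in \cite{CM03,DD23}. For the fully coupled model of \cite{DP14}, Lipschitz stability is the main theorem of Liard and Piccoli \cite{LP19}. Their proof, the only one known to us, follows generalized tangent vectors backwards through a wave-front tracking solution. It classifies the ways in which non classical shocks appear and disappear, and then estimates weights attached to the ancestors of each wave.

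We use instead the variational description of traffic by cumulative counts, due to Newell \cite{New93} and Daganzo \cite{Dag05}. In \cite{Dag05} a bottleneck is a shortcut in a least-cost path problem, and in \cite{SC17} the Hopf--Lax formula is used to compute coupled bottlenecks numerically. We combine this point of view with backward characteristics \cite{Lax57,Daf77} and with a count of level crossings in the spirit of the lap number \cite{Mat82}.

Fix $\alpha,V_b\in(0,1)$ and let $f(\rho)=\rho(1-\rho)$ and $\omega(\rho)=\min\{V_b,1-\rho\}$. In the model of \cite{DP14}, the density $\rho\in[0,1]$ and the position $y$ of the slow vehicle (SV) solve
\begin{equation}\label{eq}
\begin{array}{ll}
\partial_t\rho+\partial_x f(\rho)=0, & t>0,\ x\in\R,\\[2pt]
f(\rho(t,y(t)))-\dot y(t)\rho(t,y(t))\leq \frac{\alpha}{4}(1-\dot y(t))^2, & t>0,\\[2pt]
\dot y(t)=\omega(\rho(t,y(t)+)), & t>0,\\[2pt]
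\rho(0,\cdot)=\rho_0,\qquad y(0)=y_0.
\end{array}
\end{equation}
We write
\[
r=1-V_b,\qquad g(k)=f(k)-V_bk=k(r-k),\qquad F=\alpha r^2/4 .
\]
The number $r$ is denoted by $\rho^*$ in \cite{LP19}. Let $\rc<r/2<\rh$ be the two roots of $g=F$. Then $\rc\rh=F$, and $c:=\rh-\rc=g'(\rc)=-g'(\rh)$.

\subsection{Main result}
\begin{theorem}\label{main}
Let $(\rho_1,y_1)$ and $(\rho_2,y_2)$ be solutions of \eqref{eq} in the sense of Definition~\ref{def}. Then, for every $t\geq0$,
\[
\|\rho_1(t)-\rho_2(t)\|_{L^1(\R)}+|y_1(t)-y_2(t)|
\leq C\big(\|\rho_1(0)-\rho_2(0)\|_{L^1(\R)}+|y_1(0)-y_2(0)|\big)
\]
with $C=185/(1-V_b)^2$. In particular, a solution is determined by its initial data.
\end{theorem}

This is \cite[Theorem 1]{LP19}, with a constant independent of time, of $\alpha$ and of the total variation. The bounds in \cite{LP19} contain the factor $\exp(3\,TV(\rho_0)/r)$.

Section \ref{s:def} specifies the notion of solution and Section \ref{s:tools} states the three classical results that we use. Section \ref{s:char} describes the characteristics which leave the SV, and Section \ref{s:G} decouples the SV from the constrained density. Theorem \ref{main} is proved in Section \ref{s:proof}. Two short verifications are left to the appendix.

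\section{Notations and preliminary materials}
\subsection{The Cauchy problem: notion of solution}\label{s:def}

\begin{definition}\label{def}
Let $\rho\in C^0([0,\infty);L^1(\R))$ with $\rho(t)\in BV(\R;[0,1])$ for all $t$, and let $y$ be locally absolutely continuous. Put $\rho^\pm(t)=\rho(t,y(t)\pm)$. We call $(\rho,y)$ a solution of \eqref{eq} if
\begin{enumerate}
\item $\rho$ is a weak solution of the PDE on $(0,\infty)\times\R$, and $\rho(0)=\rho_0$;
\item $\dot y=\omega(\rho^+)$ a.e., and $y(0)=y_0$;
\item $f(\rho^\pm)-\omega(\rho^\pm)\rho^\pm\leq\frac\alpha4(1-\dot y)^2$ a.e.;
\item $\rho$ satisfies the Kruzhkov entropy inequalities in $\{x\neq y(t)\}$, and for a.e.\ $t$ either $\rho^-\leq\rho^+$ or $(\rho^-,\rho^+)=(\rh,\rc)$.
\end{enumerate}
\end{definition}

\begin{remark}
The definition written in \cite{LP19} consists of items 1--3. The entropy condition 4 enters there through the Riemann solver, since the proof is carried out for limits of wave-front tracking approximations. Some such condition is necessary. For $\rho_0=\rc\,\chi_{[0,1]}$ and $y=y_0+V_bt$, both the Kruzhkov solution and $\rho_0(x-(1-\rc)t)$ satisfy items 1--3.
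\end{remark}

The next lemma shows that Theorem \ref{main} covers all the solutions treated in \cite{LP19}. It is not used in the proof of the theorem, and is checked in Appendix \ref{a:wft}.

\begin{lemma}\label{wft}
If $(\rho,y)$ satisfies items 1--3 and is a limit of the wave-front tracking approximations of \cite{DP14,LP19}, then it satisfies item 4.
\end{lemma}

From now on we work in the frame moving at speed $V_b$, and keep the name $\rho$ for the density. The flux becomes $g$, the SV is at $z(t)=y(t)-V_bt$, and the distances in Theorem \ref{main} do not change.

\subsection{Classical tools}\label{s:tools}
Let $\phi:\R\to\R$ be concave and consider the equation $\partial_tu+\partial_x\phi(u)=0$.

\medskip\noindent\textbf{Kruzhkov's theorem} \cite{Kru70,HR15}. Each datum in $L^1\cap BV(\R;[0,1])$ has a unique entropy solution, which stays in this set. Two bounded entropy solutions on an open set satisfy
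\begin{equation}\label{kato}
\partial_t|u_1-u_2|+\partial_x\big[\sgn(u_1-u_2)(\phi(u_1)-\phi(u_2))\big]\leq0 .
\end{equation}
This gives uniqueness in cones of determinacy and the $L^1$ contraction property.

\medskip\noindent\textbf{The Hopf--Lax formula} \cite{Lax57,BE84,KR02}. Let $u$ be the entropy solution with datum $\rho_0\in L^1\cap BV(\R;[0,1])$, and put
\[
M_0(x)=\int_x^\infty\rho_0,\qquad \ell_\phi(t,x)=\sup_{k\in\R}\{t\phi(k)-kx\}.
\]
Then $W(t,x)=\min_\xi\{M_0(\xi)+\ell_\phi(t,x-\xi)\}$ is Lipschitz and
\begin{equation}\label{grad}
\partial_xW=-u,\qquad\partial_tW=\phi(u).
\end{equation}

\noindent\textbf{Banach's indicatrix formula} \cite{Ban25}. Let $\varphi$ be Lipschitz on a compact interval. Its number of downcrossings $n(\varphi,\kappa)$ of the level $\kappa$ is the supremum of those $n$ for which there are $p_1<q_1<\dots<p_n<q_n$ with $\varphi(p_j)\geq\kappa>\varphi(q_j)$. The negative variation of $\varphi$ is
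\begin{equation}\label{banach}
\Var\varphi=\int_\R n(\varphi,\kappa)\,d\kappa .
\end{equation}
The formula persists if $\varphi$ has a jump, since the jump can be filled with an affine piece.

\medskip
We also need a chain rule. If $W$ is Lipschitz and satisfies \eqref{grad} for some bounded $u$ with $u(t)\in BV$ for all $t$, then along any Lipschitz curve $\gamma$
\begin{equation}\label{chain}
\tfrac{d}{dt}W(t,\gamma(t))=\big(\phi(u)-\dot\gamma u\big)(t,\gamma(t)+)\quad\text{for a.e. }t .
\end{equation}
Indeed, by Fubini's theorem the integrated identity holds along $\gamma+\varepsilon$ for a.e.\ $\varepsilon>0$, and we let $\varepsilon\downarrow0$ by dominated convergence.

\subsection{Cumulative counts and backward characteristics}\label{s:char}
Fix a solution, and count the cars ahead of $x$ and ahead of the SV:
\[
M(t,x)=\int_x^\infty\rho(t,\xi)\,d\xi,\qquad m(t)=M(t,z(t)).
\]
By item 1, $\partial_xM=-\rho$ and $\partial_tM=g(\rho)$. Call $t>0$ a \emph{braking time} if $\rho^+(t)>r$. By \eqref{chain} and items 2--3, up to a null set of times,
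\begin{equation}\label{regimes}
\dot z<0,\ \ \dot m=0\ \text{ at braking times},\qquad
\dot z=0,\ \ \dot m=g(\rho^+)\in[0,F]\ \text{ otherwise}.
\end{equation}
Let $\ell(t,x)=\ell_g(t,x)=(rt-x)^2/(4t)$, and let
\[
U(t,x)=\min_\xi\{M_0(\xi)+\ell(t,x-\xi)\},\qquad u=-\partial_xU
\]
be the count and the density in the absence of the SV. Formula \eqref{chain} on a segment gives
\begin{equation}\label{sub}
M(t,x)\leq M(s,\xi)+\ell(t-s,x-\xi)\qquad(0\leq s<t).
\end{equation}
Hence $M\leq U$. The function $U$ satisfies \eqref{sub} for the same reason.

A \emph{characteristic} is a segment from $(s,\xi)$ to $(t,x)$ for which \eqref{sub} is an equality. Its subsegments are characteristics too. We recall three standard properties.
\begin{itemize}
\item If one characteristic starts where another ends, they have the same slope. This follows from \eqref{sub} and the strict convexity of $\ell(1,\cdot)$. In particular, characteristics do not cross.
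\item Every $(t,x)$ with $t>0$ and $x\neq z(t)$ is the end of a characteristic. Indeed, in a small cone around this point, $\rho$ is the entropy solution issued from $\rho(s)$ for some $s<t$, so $M$ is given there by the Hopf--Lax formula from time $s$. By the first property and continuity, the characteristic extends backwards until it first reaches time $0$ or the SV. We call it \emph{emitted} if it reaches the SV at a positive time, and \emph{free} otherwise. If it is free, then $M(t,x)=U(t,x)$.
\item Call such a point \emph{regular} if $\rho(t,\cdot)$ is continuous at $x$. Its characteristic then has slope $g'(\rho)=r-2\rho$, where $\rho=\rho(t,x)$, because $M(t,\cdot)-\ell(t-s,\cdot-\xi)$ is maximal at $x$. Along it, $M$ grows at the rate $\ell(1,r-2\rho)=\rho^2$.
\end{itemize}

\begin{lemma}\label{emit}
\begin{itemize}
\item[\textbf{A.}] If the characteristic of a regular point $(t,x)$ is emitted, then $\rho(t,x)\geq\rh$ when $x<z(t)$, and $\rho(t,x)\leq\rc$ when $x>z(t)$.
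\item[\textbf{B.}] For a.e.\ $t$ such that $m(t)<U(t,z(t))$, we have $\dot z(t)=0$ and $\dot m(t)=F$.
\item[\textbf{C.}] At a regular point where $M<U$, the characteristic is emitted and equality holds in \textbf{A}.
\end{itemize}
\end{lemma}

\begin{proof}
\textbf{A.} Let the characteristic start at $(s,z(s))$. By \eqref{sub}, the function $\psi(\tau)=m(\tau)+\ell(t-\tau,x-z(\tau))$ on $(0,t)$ is minimal at $s$. Moreover
\begin{equation}\label{psi}
\dot\psi=\dot m-g(k)+k\dot z,\qquad\text{where}\quad g'(k(\tau))=\frac{x-z(\tau)}{t-\tau}.
\end{equation}
The function $k$ is continuous and $k(s)=\rho(t,x)$. If this value were in $(\rc,\rh)$, we would have $\dot\psi\leq F-g(k)<0$ near $s$. So $\rho(t,x)\notin(\rc,\rh)$.

If $x<z(t)$, the slope is negative because $z(t)\leq z(s)$, and thus $\rho(t,x)\geq\rh$. If $x>z(t)$, then
\[
\rho(t,x)^2(t-s)=M(t,x)-m(s)\leq m(t)-m(s)\leq F(t-s).
\]
Since $F<\rh^2$, we get $\rho(t,x)\leq\rc$.

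\textbf{B.} The characteristics of the regular points near $(t,z(t))$ are emitted, so $\rho^-\geq\rh$ and $\rho^+\leq\rc$. Item 4 gives $\rho^+=\rc$, and \eqref{regimes} applies.

\textbf{C.} The characteristic is not free, and \eqref{sub} for $U$ shows that $m(s)<U(s,z(s))$ at its starting point. By \textbf{B} and \eqref{psi}, $\dot\psi=F-g(k)$ near $s$. This continuous function vanishes at the minimum point $s$.
\end{proof}

\begin{lemma}\label{profile}
Fix $t>0$ and put
\[
a=\min_{0\leq s\leq t}\{z(s)-c(t-s)\},\qquad b=\max_{0\leq s\leq t}\{z(s)+c(t-s)\}.
\]
There are $p\in[a,z(t)]$ and $q\in[z(t),b]$ such that, at time $t$, we have $M=U$ outside $[p,q]$ and, almost everywhere,
\[
\rho<\rh\text{ on }(a,p),\quad\rho\geq\rh\text{ on }(p,z(t)),\quad
\rho\leq\rc\text{ on }(z(t),q),\quad\rho>\rc\text{ on }(q,b).
\]
\end{lemma}

\begin{proof}
Let $x\in(a,z(t))$ be regular with $\rho(t,x)\geq\rh$. Its characteristic has slope at most $-c$, so it is emitted, by the definition of $a$. Since characteristics do not cross, those of the regular points of $(x,z(t))$ are emitted as well, and $\rho\geq\rh$ there. This defines $p$. If $M<U$ at a regular point $x<z(t)$, Lemma \ref{emit}\,C gives $\rho(t,x)=\rh$ and $x=z(s)-c(t-s)\geq a$ for some $s$. Hence $M=U$ on $(-\infty,p)$. The argument on the right of the SV is symmetric.
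\end{proof}

\subsection{Introduction of $G$ and $H$}\label{s:G}
Let $\Lambda(t,x)=\min_{0\leq s\leq t}\{\ell(s,x)+F(t-s)\}$. The minimum is attained at $s=\min\{t,|x|/c\}$, so
\begin{equation}\label{Lambda}
\Lambda(t,x)=
\begin{cases}
Ft-\rc x&\text{if }0\leq x\leq ct,\\
Ft-\rh x&\text{if }-ct\leq x\leq0,\\
\ell(t,x)&\text{if }|x|\geq ct.
\end{cases}
\end{equation}
We define two functions which depend on $\rho_0$ only:
\begin{align}
G(t,x)&=\min_{\xi\in\R}\{M_0(\xi)+\Lambda(t,x-\xi)\}=\min_{0\leq s\leq t}\{U(s,x)+F(t-s)\},\label{G}\\
H(t,x)&=\min_{\xi\geq x}\{M_0(\xi)+\Lambda(t,x-\xi)\}\ \geq\ G(t,x).\label{H}
\end{align}
By \eqref{Lambda}, $G$ is the Hopf--Lax function of the truncated flux $\min\{g,F\}$, and $H$ is that of the concave nonincreasing flux
\[
h(k)=g(\max\{k,\rh\}).
\]
In particular $-1\leq\partial_xG\leq0$. Finally, put
\[
\widetilde G=G+rx,\qquad\widetilde H=H+rx,\qquad N(t)=m(t)+rz(t).
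\]

\begin{lemma}\label{dec}
\begin{itemize}
\item[\textbf{A.}] $m(t)=G(t,z(t))$ for every $t\geq0$.
\item[\textbf{B.}] $\widetilde G$ is nonincreasing in time along every line of slope $-r$.
\item[\textbf{C.}] If $t$ is a braking time, there is a line $\gamma$ through $(t,z(t))$ such that $\gamma(s)\geq z(s)$ and $\widetilde H(s,\gamma(s))\leq N(t)$ for $0\leq s\leq t$. In particular $H(t,z(t))=m(t)$.
\end{itemize}
\end{lemma}

\begin{proof}
\textbf{A.} For $s\leq t$ we have $z(t)\leq z(s)$, and therefore
\[
m(t)-F(t-s)\leq m(s)\leq U(s,z(s))\leq U(s,z(t)).
\]
Let $s$ be the last time in $[0,t]$ at which $m(s)=U(s,z(s))$. For this $s$, all three inequalities are equalities by Lemma \ref{emit}\,B.

\textbf{B.} By \eqref{sub}, $U(s+\tau,x-r\tau)\leq U(s,x)+r^2\tau$ for $\tau\geq 0$. The second formula in \eqref{G} transfers this inequality to $G$.

\textbf{C.} Let $k=\rho^+(t)>r$. By Lemma \ref{emit}\,A, the regular points just to the right of $z(t)$ have free characteristics. These converge to a characteristic $\gamma\geq z$ on $[0,t]$, of slope $r-2k<0$. Taking $\xi=\gamma(0)$ in \eqref{H} and using $\Lambda\leq\ell$, we find $H\leq M$ on $\gamma$. Along $\gamma$, the function $M+rx$ grows at the rate $k^2+r(r-2k)\geq0$, and its final value is $N(t)$. The last assertion follows from \textbf{A} and $H\geq G$.
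\end{proof}

\subsection{Proof of Theorem \ref{main}}\label{s:proof}
\subsubsection{Ideas of the proof (counting downcrossings)}
By \eqref{regimes}, the distance which the SV loses by braking is a negative variation:
\begin{equation}\label{loss}
r\,(z(t_0)-z(T))=\Var\big(N|_{[t_0,T]}\big).
\end{equation}
If one SV is well ahead of the other, every downcrossing of a level by the rear one can be traced back along straight lines to a downcrossing near the front one. With \eqref{banach}, this bounds the distance between the two SVs. The densities are then compared at a fixed time, by means of Lemma \ref{profile}.

We give the index $i=1,2$ to the objects attached to the two solutions, and fix any
\[
\delta>\|\rho_1(0)-\rho_2(0)\|_{L^1}+|y_1(0)-y_2(0)| .
\]
Then $|M_{0,1}-M_{0,2}|$, $|U_1-U_2|$, $|G_1-G_2|$, $|H_1-H_2|$, $|m_1(0)-m_2(0)|$ and $\|u_1(t)-u_2(t)\|_{L^1}$ are all at most $\delta$. To allow for the difference between the data, we correct $N_1$ as follows:
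\[
w(t)=(H_1-H_2)(t,z_1(t)),\qquad\sigma(t)=N_1(t)-w(t).
\]
We have $|w|\leq\delta$. By Lemma \ref{dec}\,A,
\begin{equation}\label{sigma}
\sigma(t)\leq\widetilde H_2(t,z_1(t)),\quad\text{with equality if $G_1=H_1$ at $(t,z_1(t))$}.
\end{equation}
We use two further estimates, proved in Appendix \ref{a:est}.

\begin{lemma}\label{est}
\begin{itemize}
\item[\textbf{A.}] $\int_0^\infty|\dot w|\,dt\leq\delta$.
\item[\textbf{B.}] If $z_1(s)-z_2(t)=r(t-s)\geq8\delta/r$, then $\sigma(s)\geq N_2(t)$.
\end{itemize}
\end{lemma}

\subsubsection{Distance between the trajectories}
\begin{lemma}\label{traj}
For every $T\geq0$, we have $|z_1(T)-z_2(T)|\leq\varepsilon:=11\delta/r^2$.
\end{lemma}

\begin{proof}
Let $\theta=8\delta/r$. By symmetry we may assume $z_1(T)-z_2(T)>\theta$. Let $t_0$ be the last time before $T$ at which $z_1-z_2=\theta$. Let $\Gamma$ be the oriented path which runs horizontally from $P_0=(t_0,z_2(t_0))$ to the corner $(t_0,z_1(t_0))$, and then follows $z_1$ up to time $T$. We regard $\sigma$ as a function on the second part of $\Gamma$, and extend it by $\widetilde G_2$ on the horizontal part, corner excluded. The jump at the corner is $G_1-G_2-w$, of size at most $2\delta$. We claim that
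\begin{equation}\label{claim}
n\big(N_2|_{[t_0,T]},\kappa\big)\leq n\big(\sigma|_\Gamma,\kappa\big)\quad\text{for every }\kappa\in\R.
\end{equation}

Call a number \emph{high} if it is at least $\kappa$, and \emph{low} otherwise. Let $t_0<t_1<\dots<t_n\leq T$ be such that the types of the values $N_2(t_j)$ alternate. Since $\sigma(P_0)=N_2(t_0)$, it is enough to find points $P_1,\dots,P_n$, in this order on $\Gamma$, such that $\sigma(P_j)$ has the type of $N_2(t_j)$.

If $j\geq1$ and $N_2(t_j)$ is low, then $N_2<\kappa$ and $\dot N_2<0$ on a subset of $(t_{j-1},t_j)$ of positive measure. By \eqref{regimes} we may therefore assume that each such $t_j$ is a braking time of the second solution. For $j\geq1$ we now draw a line $\gamma_j:[t_0,t_j]\to\R$, ending at $z_2(t_j)$, such that
\begin{itemize}
\item[(i)] $\gamma_j(t_{j-1})\geq z_2(t_{j-1})$;
\item[(ii)] $\widetilde G_2$ has the type of $N_2(t_j)$ everywhere on $\gamma_j$, and so does $\sigma$ wherever $\gamma_j$ meets $z_1$.
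\end{itemize}
If $N_2(t_j)$ is low, take the line of Lemma \ref{dec}\,C. It satisfies (i), and (ii) follows from $G_2\leq H_2$ and \eqref{sigma}. If $N_2(t_j)$ is high, take the line of slope $-r$. Then (i) holds because $N_2(t_{j-1})<N_2(t_j)$ gives
\[
r\,(z_2(t_{j-1})-z_2(t_j))<m_2(t_j)-m_2(t_{j-1})\leq r^2(t_j-t_{j-1}).
\]
Property (ii) follows from Lemma \ref{dec}\,A,\,B and Lemma \ref{est}\,B, since $z_1(s)-z_2(t_j)\geq z_1(t_j)-z_2(t_j)\geq\theta$ for $s\leq t_j$.

Let $\gamma_0$ be the point $P_0$. By (ii), consecutive lines are disjoint, so (i) gives $\gamma_j>\gamma_{j-1}$ on $[t_0,t_{j-1}]$. Thus $\gamma_j(t_0)>z_2(t_0)$, while $\gamma_j(t_j)<z_1(t_j)$. Hence $\gamma_j$ meets $\Gamma$, and we let $P_j$ be the latest intersection. If $P_{j-1}$ lies on $z_1$, then $\gamma_j$ is on the right of $z_1$ at that time and meets it later. If $P_{j-1}$ lies on the horizontal part, then $P_j$ lies further right or on $z_1$. In both cases $P_j$ comes after $P_{j-1}$, and (ii) proves \eqref{claim}.

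We integrate \eqref{claim} in $\kappa$. On the horizontal part, which has length $\theta$, we have $\partial_x\widetilde G_2\geq-(1-r)$. So \eqref{banach}, \eqref{loss} and Lemma \ref{est}\,A give
\[
r\,(z_2(t_0)-z_2(T))\leq\Var(\sigma|_\Gamma)\leq(1-r)\theta+2\delta+r\,(z_1(t_0)-z_1(T))+\delta .
\]
That is, $r\,(z_1(T)-z_2(T))\leq\theta+3\delta\leq11\delta/r$.
\end{proof}

\subsubsection{Distance between the densities}
We first compare the counts. On the trajectory $z_2$, Lemmas \ref{dec}\,A and \ref{traj} give
\[
M_1(s,z_2(s))\leq m_1(s)+\varepsilon=G_1(s,z_1(s))+\varepsilon\leq G_2(s,z_2(s))+\delta+2\varepsilon=m_2(s)+\delta+2\varepsilon .
\]
So $M_1-M_2\leq\delta+2\varepsilon$ on $z_2$, and also at time $0$. By \eqref{sub}, $M_1-M_2$ does not increase along the characteristics of the second solution, so this bound holds everywhere. By symmetry,
\begin{equation}\label{sup}
|M_1-M_2|\leq\delta+2\varepsilon .
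\end{equation}

Now fix $t>0$ and take $a_i,p_i,q_i,b_i$ from Lemma \ref{profile}. We estimate the integral of the excess
\[
E=|\rho_1-\rho_2|-|u_1-u_2|\leq1
\]
at time $t$. It vanishes a.e.\ on the left of $\min_ia_i$ and on the right of $\max_ib_i$. By Lemma \ref{traj}, the intervals between $a_1$ and $a_2$, between $z_1(t)$ and $z_2(t)$, and between $b_1$ and $b_2$ contribute at most $3\varepsilon$ in total. There remain the possibly empty intervals
\[
I=(\max_ia_i,\ \min_iz_i(t)),\qquad J=(\max_iz_i(t),\ \min_ib_i).
\]
The points $p_1,p_2$ cut $I$ into at most three intervals.
\begin{itemize}
\item On the left of both points, $M_i=U_i$ for $i=1,2$, so $E=0$.
\item Between them, $\rh$ separates $\rho_1$ from $\rho_2$. So $M_1-M_2$ is monotone, and the contribution is at most $2(\delta+2\varepsilon)$ by \eqref{sup}.
\item On the right of both, $\rho_1,\rho_2\geq\rh$. We use the usual contraction argument for obstacle problems. Let
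\[
D=(U_1-M_1)-(U_2-M_2),\qquad\text{so that}\quad\partial_xD=(\rho_1-\rho_2)-(u_1-u_2).
\]
Where $D>0$ we have $M_1<U_1$, so $\rho_1=\rh\leq\rho_2$ by Lemma \ref{emit}\,C. Likewise $\rho_2\leq\rho_1$ where $D<0$. Finally $\partial_xD=0$ a.e.\ on $\{D=0\}$. In all three cases $E\leq-\partial_x|D|$ a.e., and the contribution is at most $\sup|D|\leq2\delta+2\varepsilon$.
\end{itemize}
Hence $\int_IE\leq4\delta+6\varepsilon$. The same bound holds on $J$, with $q_i$ and $\rc$ in place of $p_i$ and $\rh$. There, on the piece next to the SVs, $\rho_1,\rho_2\leq\rc$ and $E\leq\partial_x|D|$. Adding the contributions and using $\|u_1(t)-u_2(t)\|_{L^1}\leq\delta$, we obtain
\[
\|\rho_1(t)-\rho_2(t)\|_{L^1}+|z_1(t)-z_2(t)|
\leq\delta+3\varepsilon+2(4\delta+6\varepsilon)+\varepsilon
=9\delta+16\varepsilon\leq\frac{185\,\delta}{r^2}.
\]
Letting $\delta$ decrease to the distance between the initial data proves Theorem \ref{main}. \qed

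\appendix
\section*{Appendix}
\section{Proof of Lemma \ref{wft}}\label{a:wft}
We return to the original frame. The approximations satisfy $\rho^n\to\rho$ in $L^1_{\rm loc}$ and $y^n\to y$ locally uniformly. Their total variation is uniformly bounded, and their fronts move at the Rankine--Hugoniot speed. Each downward jump is either a rarefaction front of size $O(2^{-n})$ or the jump $(\rh,\rc)$ located on $y^n$; see \cite{DP14}.

A jump $(\rho_L,\rho_R)$ has positive production for the entropy $|\rho-k|$ exactly when $\rho_R<k<\rho_L$, and the rate is then $2(\rho_L-k)(k-\rho_R)$. The total rate of the rarefaction fronts is thus $O(2^{-n})$. In the limit, the Kruzhkov inequality holds away from $y$ for every $k$, and on the whole half-plane for $k\notin(\rc,\rh)$. The latter fact implies that $\rc\leq\rho^+<\rho^-\leq\rh$ for a.e.\ $t$ with $\rho^->\rho^+$. Then $\dot y=V_b$, and item 3 reads $g(\rho^\pm)\leq F$. This forces $(\rho^-,\rho^+)=(\rh,\rc)$. \qed

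\section{Proof of Lemma \ref{est}}\label{a:est}
\textbf{A.} The functions $-\partial_xH_i$ are the entropy solutions with flux $h$ and data $\rho_i(0)$. Let $\eta_i(t)$ be their traces at $z_1(t)+$, and let $\phi_t(k)=h(k)-\dot z_1(t)k$. By \eqref{chain}, $\dot w=\phi_t(\eta_1)-\phi_t(\eta_2)$. Integrating \eqref{kato} over $\{0<t<T,\ x>z_1(t)\}$ gives
\[
-\int_0^T\sgn(\eta_1-\eta_2)\,\dot w\,dt\leq\|\rho_1(0)-\rho_2(0)\|_{L^1}\leq\delta .
\]
It remains to check that $(\eta_1-\eta_2)\dot w\leq0$ a.e. When $\dot z_1=0$, this holds because $h$ is nonincreasing. On the set of braking times of the first solution, $H_1(t,z_1(t))=m_1(t)$ by Lemma \ref{dec}\,C. The derivatives of these two functions agree a.e.\ on that set, so $\phi_t(\eta_1)=\dot m_1=0$. As $\phi_t$ is concave and $\phi_t(0)=F>0$, it is positive on $[0,\eta_1)$ and negative beyond $\eta_1$. So $\dot w=-\phi_t(\eta_2)$ has the required sign.

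\medskip\noindent
\textbf{B.} Let $d=z_1(s)-z_2(t)=r(t-s)$. By Lemma \ref{dec}\,A, there is $\xi$ such that
\[
m_1(s)=G_1(s,z_1(s))=M_{0,1}(\xi)+\Lambda(s,z_1(s)-\xi).
\]
If $\xi\geq z_1(s)$, then \eqref{sigma} is an equality at time $s$, and Lemma \ref{dec}\,A,\,B gives
\[
\sigma(s)\geq\widetilde G_2(s,z_1(s))\geq\widetilde G_2(t,z_2(t))=N_2(t).
\]

If $\xi<z_1(s)$, we exploit the inequality $\rc\leq r/2$, which also drives the estimate of the weights in \cite{LP19}. Let $x=\max\{\xi,z_2(t)\}$, so that $0\leq z_1(s)-x\leq d$. We have
\[
m_2(t)\leq\delta+M_{0,1}(\xi)+\Lambda(t,x-\xi).
\]
For $x=z_2(t)$ this follows from $m_2(t)=G_2(t,z_2(t))$. For $x=\xi$ it follows from $m_2(t)\leq\delta+m_1(0)+Ft$, because $\xi\leq z_1(0)$ gives $m_1(0)\leq M_{0,1}(\xi)$. By \eqref{Lambda}, $\partial_t\Lambda\leq F$ and $\partial_x\Lambda\geq-\rc$ in the positive quadrant. Since $F\leq r^2/4$, we get
\[
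m_2(t)-m_1(s)\leq\delta+F(t-s)+\rc\,d\leq\delta+\tfrac34rd .
\]
Therefore $N_2(t)-N_1(s)\leq\delta-\frac14rd\leq-\delta\leq-w(s)$, that is, $N_2(t)\leq\sigma(s)$. \qed

\end{document}
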